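\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{recipe}[theorem]{Recipe}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Mth}{\mathcal{M}_\theta}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ghilb}{G\textup{-Hilb}}
\newcommand{\head}{\mathsf{h}}
\newcommand{\tail}{\mathsf{t}}
\newcommand{\jig}{\mathrm{J}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\one}{\textup{(i)}}
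\newcommand{\two}{\textup{(ii)}}
\newcommand{\three}{\textup{(iii)}}

\title[A short proof of combinatorial Reid's recipe]
{A short proof of combinatorial Reid's recipe\\ for dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E16, 14M25, 16G20}

\begin{document}

\begin{abstract}
Craw, Heuberger and Tapia Amador extended Reid's recipe from abelian
subgroups of $\SL(3,\CC)$ to consistent dimer models by cutting up and
reassembling fundamental hexagons. We prove their theorem by computing how
the degree of the tautological line bundles on a torus-invariant curve
changes along one arrow of the quiver. The argument uses no jigsaw
transformations, and it applies to every non-degenerate dimer model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The McKay correspondence~\cite{McK80} labels the exceptional curves in the
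minimal resolution of a Kleinian singularity $\CC^2/G$ by the nontrivial
irreducible representations of $G$. For a finite abelian subgroup
$G\subset\SL(3,\CC)$, the part of the minimal resolution is played by the
toric threefold $\ghilb$ of Nakamura~\cite{Nak01}, and the labelling is
\emph{Reid's recipe}~\cite{Rei97,Cra05}, which attaches characters of $G$ to
the compact torus-invariant curves and surfaces. Logvinenko~\cite{Log10} and
Cautis--Craw--Logvinenko~\cite{CCL17} showed that these labels govern the
images of the vertex simple modules under the derived McKay correspondence.
For dimer models, the corresponding images were studied by
Bocklandt--Craw--Quintero V\'elez~\cite{BCQ15}, and the labelling itself was
constructed by Craw--Heuberger--Tapia Amador~\cite[Theorem~1.1]{CHT21}. The
purpose of this paper is to give a short proof of their theorem.

To state it, let $Q$ be the quiver of a non-degenerate dimer model, that is,
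one in which each edge belongs to a perfect matching. All consistent dimer
models have this property. Fix a vertex $0\in Q_0$, and let $\Mth$ be the
moduli space of modules over the Jacobian algebra that have dimension vector
$(1,\dots,1)$ and are generated at $0$. Its fan $\Sigma_\theta$ is the cone
over a triangulated lattice polygon. Each triangle $\sigma$ gives a
torus-invariant module $M_\sigma$, and the arrows acting nontrivially on
$M_\sigma$ form a subquiver $Q^\sigma$ of $Q$. Given an interior line segment
$\tau=\sigma_+\cap\sigma_-$, let $\jig_0$ be the connected component of $0$
in $Q^{\sigma_+}\cap Q^{\sigma_-}$, and let $Q(\tau)^\pm$ be the quiver left
after deleting the vertices of $\jig_0$ from $Q^{\sigma_\pm}$. We write $S_i$
for the simple module at a vertex $i$.

\begin{theorem}[Combinatorial Reid's recipe]
\label{thm:main}
Let $Q$ be the quiver of a consistent, or more generally a non-degenerate,
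dimer model, and let $0\in Q_0$.
\begin{enumerate}
\item[\one] Say that a vertex $i$ \emph{marks} an interior lattice point
$\rho$ of $\Sigma_\theta$ if $S_i$ lies in the socle of $M_\sigma$ for all
triangles $\sigma\supset\rho$. Then some vertex marks $\rho$, and $0$ does
not.
\item[\two] For each interior line segment $\tau$ of $\Sigma_\theta$, the
quivers $Q(\tau)^+$ and $Q(\tau)^-$ have the same sources. Say that these
sources \emph{mark} $\tau$. Then some vertex marks $\tau$, and $0$ does not.
\item[\three] If $Q$ is the McKay quiver of a finite abelian subgroup
$G\subset\SL(3,\CC)$ and $0$ is the trivial character, then these markings
are the ones given by Reid's recipe on the fan of $\ghilb$.
\end{enumerate}
\end{theorem}

The main point is the equality of sources in \two. The proof in~\cite{CHT21}
represents $M_{\sigma_\pm}$ by fundamental hexagons in the universal cover of
the torus, describes their boundaries by meandering walks, and analyses how
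the boundary of each hexagon cuts the other into jigsaw pieces. Part \three\
is then obtained by comparing the rearrangement of these pieces with
Nakamura's $G$-igsaw transformations.

We replace this analysis by one intersection number. Let $d_i$ be the degree
of the tautological line bundle $L_i$ on the curve $C_\tau\cong\PP^1$. Along
an arrow of $Q^{\sigma_+}$ or $Q^{\sigma_-}$, the degree is unchanged if the
arrow lies in both quivers, and it rises by exactly one otherwise
(Lemma~\ref{lem:degree}). Since each vertex can be reached from $0$ in either
quiver, it follows that
\[
i\text{ is a source of }Q(\tau)^\pm
\iff
d_i=1\text{ and no arrow of }Q^{\sigma_+}\cap Q^{\sigma_-}\text{ has head }i.
\]
The right-hand side does not involve the sign. For $\ghilb$, it forces the
monomials of weight $i$ in the two $G$-clusters to be coprime, with ratio the
coordinate on $C_\tau$. This is Reid's rule for marking $\tau$.

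Degrees of tautological bundles have appeared in this context before. For
$\ghilb$, the bundle of the character marking a curve has degree one on
it~\cite[Section~7]{Cra05}, and Wormleighton~\cite{Wor20} uses the degrees
together with $G$-igsaw pieces to describe a GIT chamber. Two sources are
closest to our approach. In \cite[Proposition~4.9]{CHT21}, the vertices of
degree one are shown to be those in jigsaw pieces adjacent to $\jig_0$. This
is the last step towards the equality of sources there, and it is deduced
from the geometry of the hexagons. Nolla de Celis~\cite[Section~2]{Nol21}
defines a marking of curves in $\ghilb$, for $G$ not necessarily abelian, by
the generators of the part of a $G$-cluster in nonzero degree, taken in
either of two charts. Our contribution is to compute the degrees first, one
arrow at a time, and to see that the hexagons and their cuts are then
unnecessary.

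The results that we quote are stated in Section~\ref{sec:background}. They
provide the fan, its perfect matchings and the classical recipe, all of which
are needed to formulate the theorem. No result proved in~\cite{CHT21} is
used. We do not revisit the other results of that paper, such as the jigsaw
transformation for an arbitrary generic stability parameter.

\section{Background}
\label{sec:background}

\subsection{Dimer models}
A \emph{dimer model} $\Gamma$ is a bipartite graph that divides the real
two-torus $\TT$ into polygonal \emph{tiles}. Its dual quiver $Q$ has a vertex
for each tile and an arrow $a\colon\tail(a)\to\head(a)$ for each edge, and we
identify edges with arrows. The arrows form a clockwise cycle around each
white node and an anticlockwise cycle around each black node; call these the
\emph{face cycles}. If $ap_a^+$ and $ap_a^-$ are the two face cycles through
$a$, then the \emph{Jacobian algebra} is
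\[
A=\CC Q/\langle p_a^+-p_a^-\mid a\in Q_1\rangle .
\]
A \emph{perfect matching} is a set of edges that covers each node once, or
equivalently, a set containing exactly one arrow from each face cycle. We
assume throughout that $\Gamma$ is \emph{non-degenerate}, so each arrow lies
in some perfect matching. This holds when $\Gamma$ is
consistent~\cite[Proposition~8.1]{IU15}, and we make no other use of
consistency.

\subsection{Moduli of quiver representations}
An $A$-module of dimension vector $(1,\dots,1)$ is given by scalars
$(v_a)_{a\in Q_1}$ such that $v_{p_a^+}=v_{p_a^-}$ for all $a$, where $v_p$
is the product of the scalars along a path $p$. Its submodules correspond to
the sets of vertices that are closed under following arrows with $v_a\neq0$.

Fix $\theta\in\mathbb{Z}^{Q_0}$ with $\sum_i\theta_i=0$ and $\theta_i>0$ for
$i\neq0$. A module is \emph{$\theta$-stable} if the sum of the $\theta_i$
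over the vertices of each nonzero proper submodule is positive. This sum is
negative if the submodule contains the vertex $0$, and positive otherwise.
Thus $\theta$ is generic, and
\begin{equation}
\label{eqn:stable}
(v_a)\text{ is $\theta$-stable}
\iff
\text{each vertex is reached from $0$ by a path $p$ with }v_p\neq0.
\end{equation}
By King~\cite{Kin94}, the $\theta$-stable modules have a fine moduli space
$\Mth$. The universal family consists of line bundles $L_i$ for $i\in Q_0$,
with $L_0$ trivial, and maps $\phi_a\colon L_{\tail(a)}\to L_{\head(a)}$ for
$a\in Q_1$.

\begin{theorem}[{Ishii--Ueda~\cite[Section~3, Lemma~6.1, Theorem~6.4]{IU08}}]
\label{thm:IU}
\leavevmode
\begin{enumerate}
\item[\one] The space $\Mth$ is a smooth toric threefold whose fan
$\Sigma_\theta$ is the cone over a triangulation of a convex lattice polygon.
The dense torus consists of the modules with all $v_a\neq0$, and it acts by
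multiplying scalars arrow by arrow.
\item[\two] For each ray $\rho$ of $\Sigma_\theta$, the arrows that vanish on
the corresponding two-dimensional orbit form a perfect matching $\Pi_\rho$.
\end{enumerate}
\end{theorem}

Cones of dimension one, two and three are called \emph{lattice points}
$\rho$, \emph{line segments} $\tau$ and \emph{triangles} $\sigma$, and their
orbit closures are written $D_\rho$, $C_\tau$ and $y_\sigma$. A lattice point
or line segment is \emph{interior} if it is not contained in the boundary of
the polygon. Its orbit closure is then complete.

\subsection{Classical Reid's recipe}
\label{sec:classical}
Let $G\subset\SL(3,\CC)$ be a finite group of diagonal matrices. The vertices
of its McKay quiver are the characters of $G$, with $0$ the trivial one, and
each vertex is the head of three arrows labelled $x,y,z$. This quiver comes
from a consistent dimer model, and $\Mth\cong\ghilb$; see~\cite{Rei97,IN00}.
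The stable modules are the $G$-clusters $\CC[x,y,z]/I$. The fibre of $L_i$ at
$I$ is the one-dimensional subspace of weight $i$, each arrow acts as
multiplication by its label, and the torus-invariant points are the monomial
ideals $I$. The characters of the dense torus are the $G$-invariant Laurent
monomials in $x,y,z$.

\begin{recipe}[Reid~\cite{Rei97}, Craw~\cite{Cra05}]
\label{rec:classical}
\leavevmode
\begin{enumerate}
\item For an interior line segment $\tau$, write a primitive $G$-invariant
Laurent monomial normal to $\tau$ as $g/h$, where $g,h\in\CC[x,y,z]$ are
coprime monomials. Mark $\tau$ with the common weight of $g$ and $h$.
\item Mark an interior lattice point $\rho$ with each character that occurs
in the socle of all the torus-invariant $G$-clusters in $D_\rho$.
\end{enumerate}
\end{recipe}

This is the formulation in \cite[Recipe~2.6]{CHT21}. The original rule for
lattice points was given case by case, and its expression in terms of socles
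is due to Craw--Ishii~\cite[Proposition~9.1]{CI04}.

\section{Distinguished stable modules and jigsaw pieces}

\subsection{The quiver of a cone}
The following formula is well known for consistent dimer
models~\cite{BM09,IU15}. We include a direct proof because the multiplicities
are essential to our argument.

\begin{lemma}
\label{lem:divisor}
For $a\in Q_1$, the divisor of zeroes of $\phi_a$ is
$\divi(\phi_a)=\sum_{\rho\,:\,a\in\Pi_\rho}D_\rho$.
\end{lemma}

\begin{proof}
The two sides have the same support by Theorem~\ref{thm:IU}. Let
$a\in\Pi_\rho$, and let $(v_b)$ be a module in the open orbit of $D_\rho$.
For $b\in\Pi_\rho$, the paths $p_b^\pm$ avoid $\Pi_\rho$, so they act by the
same nonzero scalar $\lambda_b$. Replace $v_b=0$ by $t/\lambda_b$ for each
$b\in\Pi_\rho$. Every face cycle now acts by $t$, so the relations still
hold, and stability persists by \eqref{eqn:stable}. This family defines a
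morphism $\mathbb{A}^1\to\Mth$ that sends $t=0$ into $D_\rho$, and the
pullback of $\phi_a$ has a simple zero there. Hence $D_\rho$ has multiplicity
one in $\divi(\phi_a)$.
\end{proof}

For a cone $\gamma\in\Sigma_\theta$, let $Q^\gamma$ be the quiver with vertex
set $Q_0$ and arrow set
\[
Q^\gamma_1=Q_1\setminus\textstyle\bigcup_{\rho\subseteq\gamma}\Pi_\rho .
\]
These are the arrows $a$ for which $\phi_a$ is not identically zero on the
orbit closure of $\gamma$. For a triangle $\sigma$, let $M_\sigma$ be the
module parametrised by $y_\sigma$. Its nonzero arrows are those of
$Q^\sigma$. (They can be rescaled to $1$ by \cite[Lemma~4.2]{IU08}, which
gives the presentation of $M_\sigma$ in~\cite{CHT21}.) Therefore every vertex
is reached from $0$ by a path in $Q^\sigma$, and $S_i$ lies in the socle of
$M_\sigma$ if and only if $i$ is a sink of $Q^\sigma$.

\begin{lemma}
\label{lem:acyclic}
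If $\gamma$ is an interior lattice point or an interior line segment, then
$Q^\gamma$ has no oriented cycle.
\end{lemma}

\begin{proof}
Composing the maps $\phi_a$ around an oriented cycle in $Q^\gamma$ would give
a nonzero regular function $f$ on the orbit closure of $\gamma$. This variety
is complete, so $f$ is constant. Choose a perfect matching $\Pi$ that meets
the cycle. For $t\in\CC^\times$, the scalars $t$ on $\Pi$ and $1$ elsewhere
satisfy the relations, so they define an element of the dense torus. This
element preserves the orbit closure and multiplies $f$ by a fixed positive
power of $t$, a contradiction.
\end{proof}

\subsection{Jigsaw pieces}
Fix an interior line segment $\tau=\sigma_+\cap\sigma_-$, and let $\rho_\pm$
be the ray of $\sigma_\pm$ that is not in $\tau$. Call an arrow \emph{common}
if it belongs to both $Q^{\sigma_+}$ and $Q^{\sigma_-}$.

\begin{definition}
\label{def:jigsaw}
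A \emph{jigsaw piece} for $\tau$ is a connected component of the undirected
graph underlying $Q^{\sigma_+}\cap Q^{\sigma_-}$. Write $\jig_0$ for the
piece containing $0$, and $Q(\tau)^\pm$ for the full subquiver of
$Q^{\sigma_\pm}$ on the vertices outside $\jig_0$.
\end{definition}

\begin{remark}
These are the quivers $Q(\tau)^\pm$ of \cite[Definition~4.4]{CHT21}. The
pieces are defined there as the closures of the components that remain when
the edges of the four matchings $\Pi_\rho$, for
$\rho\subset\sigma_+\cup\sigma_-$, are removed from $\TT$. The removed edges
cover every node, so what remains is the union of the open tiles and the open
edges dual to common arrows. Two tiles thus lie in the same component exactly
when their vertices are joined by a chain of common arrows.
\end{remark}

\section{Combinatorial Reid's recipe}

\subsection{Degrees of tautological bundles on the curve}
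Keep $\tau=\sigma_+\cap\sigma_-$ as above, and put
$d_i=\deg(L_i|_{C_\tau})$. Note that $d_0=0$.

\begin{lemma}
\label{lem:degree}
Let $a$ be an arrow of $Q^{\sigma_+}$ or of $Q^{\sigma_-}$. Then
\[
d_{\head(a)}-d_{\tail(a)}=
\begin{cases}
0&\text{if $a$ is common,}\\
1&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By symmetry, assume that $a$ lies in $Q^{\sigma_+}$. The left-hand side is
$\divi(\phi_a)\cdot C_\tau$, which we compute from Lemma~\ref{lem:divisor}.
No ray of $\sigma_+$ contributes to $\divi(\phi_a)$. Among the remaining
divisors $D_\rho$, only $D_{\rho_-}$ meets $C_\tau$, and
$D_{\rho_-}\cdot C_\tau=1$ because $\Mth$ is smooth. The intersection number
is therefore $1$ if $a\in\Pi_{\rho_-}$ and $0$ if $a\notin\Pi_{\rho_-}$. The
second case occurs exactly when $a$ is common.
\end{proof}

\begin{corollary}
\label{cor:zeropiece}
We have $d_i\geq0$ for all $i\in Q_0$, with equality if and only if
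$i\in\jig_0$.
\end{corollary}

\begin{proof}
Choose a path from $0$ to $i$ in $Q^{\sigma_+}$. By Lemma~\ref{lem:degree},
$d_i$ counts the arrows on this path that are not common. So $d_i\geq0$, and
$d_i=0$ implies $i\in\jig_0$. Conversely, the same lemma shows that the
degree is constant on $\jig_0$.
\end{proof}

\begin{proposition}
\label{prop:sources}
For either choice of sign, a vertex $i$ is a source of $Q(\tau)^\pm$ if and
only if $d_i=1$ and no common arrow has head $i$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:zeropiece}, $i$ is a source of $Q(\tau)^\pm$ if and
only if $d_i>0$ and every arrow of $Q^{\sigma_\pm}$ with head $i$ has tail of
degree zero. Suppose that this holds. Since $i\neq0$, there is at least one
such arrow by \eqref{eqn:stable}. Each of them raises the degree, so by
Lemma~\ref{lem:degree} none is common and $d_i=1$. Conversely, suppose that
$d_i=1$ and that no common arrow has head $i$. Then by
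Lemma~\ref{lem:degree}, every arrow of $Q^{\sigma_\pm}$ with head $i$ has
tail of degree zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We begin with the line segments.

\begin{proof}[Proof of part \two]
The two quivers have the same sources by Proposition~\ref{prop:sources}, and
$0$ is not a vertex of either. They are nonempty. Otherwise, each $L_i$ would
be trivial on $C_\tau\cong\PP^1$ by Corollary~\ref{cor:zeropiece}, each
$\phi_a$ would be constant there, and all points of $C_\tau$ would
parametrise the same module. Being subquivers of $Q^\tau$, they are acyclic
by Lemma~\ref{lem:acyclic}, so they have a source.
\end{proof}

For lattice points we find a sink of $Q^\rho$, as is done in
\cite[Lemma~4.15]{CHT21}.

\begin{proof}[Proof of part \one]
By Lemma~\ref{lem:acyclic}, the quiver $Q^\rho$ has a sink. This vertex is
also a sink of the subquiver $Q^\sigma$ for every triangle
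$\sigma\supset\rho$, so it marks $\rho$. Next, $\rho$ lies on an interior
line segment, so $Q$ has a nonzero vertex by part \two. By
\eqref{eqn:stable}, each $Q^\sigma$ then has an arrow with tail $0$. Hence
$0$ does not mark $\rho$.
\end{proof}

\begin{proof}[Proof of part \three]
For lattice points, the rule in part \one\ is Recipe~\ref{rec:classical}(2).
Let $\tau=\sigma_+\cap\sigma_-$ be an interior line segment, and choose $g/h$
as in Recipe~\ref{rec:classical}(1) to be regular on the toric chart
$U_{\sigma_+}$. It restricts to a coordinate on $C_\tau$ centred at
$y_{\sigma_+}$. Some vertex marks $\tau$ by part \two, so it suffices to show
that any such vertex $i$ is the weight of $h$.

Write $M_{\sigma_\pm}=\CC[x,y,z]/I_\pm$, and let $f_\pm$ be the unique
monomial of weight $i$ outside the monomial ideal $I_\pm$. The section
$I\mapsto(f_\pm\bmod I)$ of $L_i$ has a torus-invariant zero locus that
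misses $y_{\sigma_\pm}$, so it generates $L_i$ on $U_{\sigma_\pm}$. The ratio
$f_-/f_+$ is thus a character that is regular on $U_{\sigma_+}$ and
invertible on $U_\tau$, so it equals $(g/h)^d$ for some $d\geq0$. On
$C_\tau$, the section $f_-$ vanishes to order $d$ at $y_{\sigma_+}$ and
nowhere else. Hence $d=d_i$, which is $1$ by Proposition~\ref{prop:sources}.
As $g$ and $h$ are coprime, there is a monomial $r$ with
\[
f_+=hr\qquad\text{and}\qquad f_-=gr .
\]
If a variable divided $r$, then the arrow with head $i$ labelled by that
variable would be nonzero in both $M_{\sigma_+}$ and $M_{\sigma_-}$, contrary
to Proposition~\ref{prop:sources}. Therefore $r=1$, and $h=f_+$ has weight
$i$.
\end{proof}

\subsection{Examples}

\begin{example}
For $G=\frac13(1,1,1)$, the $G$-clusters with bases $\{1,x,x^2\}$ and
$\{1,y,y^2\}$ belong to adjacent triangles. There are no common arrows, and
$(d_0,d_1,d_2)=(0,1,2)$. The quivers $Q(\tau)^\pm$ are
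$1\xrightarrow{x}2$ and $1\xrightarrow{y}2$. They have different arrows but
the same source $1$, which is the weight of both terms of the ratio $y/x$.
The sink $2$ marks the interior lattice point.
\end{example}

\begin{example}
Take the dimer model with ten tiles from \cite[Examples~2.1 and~2.5]{CHT21}.
In the numbering used there, let
$\sigma_+=\langle\rho_7,\rho_8,\rho_9\rangle$ and
$\sigma_-=\langle\rho_8,\rho_9,\rho_{10}\rangle$. The arrows of
$Q^{\sigma_\pm}$ are listed below; the two arrows $4\to3$ are distinct.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\text{common, in degree }0 & 0\to4,\quad 0\to6,\quad 0\to8,\quad 6\to5,\quad 8\to5\\
\text{common, in degree }1 & 9\to1,\quad 9\to7,\quad 1\to2,\quad 3\to2,\quad 7\to2\\
\text{in }Q^{\sigma_+}\text{ only} & 4\to3,\quad 4\to7,\quad 6\to9\\
\text{in }Q^{\sigma_-}\text{ only} & 4\to3,\quad 4\to1,\quad 8\to9
\end{array}
\]
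The vertices of degree one are $1,2,3,7,9$, and of these only $3$ and $9$
receive no common arrow. By Proposition~\ref{prop:sources}, they are the
vertices that mark $\sigma_+\cap\sigma_-$, in agreement with
\cite[Example~4.19]{CHT21}.
\end{example}

\begin{thebibliography}{BCQ15}

\bibitem[BM09]{BM09}
M.~Bender and S.~Mozgovoy,
\emph{Crepant resolutions and brane tilings II: Tilting bundles},
arXiv:0909.2013.

\bibitem[BCQ15]{BCQ15}
R.~Bocklandt, A.~Craw and A.~Quintero V\'elez,
\emph{Geometric Reid's recipe for dimer models},
Math. Ann. \textbf{361} (2015), 689--723.

\bibitem[CCL17]{CCL17}
S.~Cautis, A.~Craw and T.~Logvinenko,
\emph{Derived Reid's recipe for abelian subgroups of $\SL_3(\CC)$},
J. Reine Angew. Math. \textbf{727} (2017), 1--48.

\bibitem[Cra05]{Cra05}
A.~Craw,
\emph{An explicit construction of the McKay correspondence for
$A$-Hilb $\CC^3$},
J. Algebra \textbf{285} (2005), 682--705.

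\bibitem[CHT21]{CHT21}
A.~Craw, L.~Heuberger and J.~Tapia Amador,
\emph{Combinatorial Reid's recipe for consistent dimer models},
\'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Article~4;
arXiv:2001.07506.

\bibitem[CI04]{CI04}
A.~Craw and A.~Ishii,
\emph{Flops of $G$-Hilb and equivalences of derived categories by variation
of GIT quotient},
Duke Math. J. \textbf{124} (2004), 259--307.

\bibitem[IU08]{IU08}
A.~Ishii and K.~Ueda,
\emph{On moduli spaces of quiver representations associated with dimer
models},
RIMS K\^oky\^uroku Bessatsu \textbf{B9} (2008), 127--141; arXiv:0710.1898.

\bibitem[IU15]{IU15}
A.~Ishii and K.~Ueda,
\emph{Dimer models and the special McKay correspondence},
Geom. Topol. \textbf{19} (2015), 3405--3466.

\bibitem[IN00]{IN00}
Y.~Ito and H.~Nakajima,
\emph{McKay correspondence and Hilbert schemes in dimension three},
Topology \textbf{39} (2000), 1155--1191.

\bibitem[Kin94]{Kin94}
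A.~D.~King,
\emph{Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem[Log10]{Log10}
T.~Logvinenko,
\emph{Reid's recipe and derived categories},
J. Algebra \textbf{324} (2010), 2064--2087.

\bibitem[McK80]{McK80}
J.~McKay,
\emph{Graphs, singularities, and finite groups},
Proc. Sympos. Pure Math. \textbf{37}, Amer. Math. Soc., 1980, 183--186.

\bibitem[Nak01]{Nak01}
I.~Nakamura,
\emph{Hilbert schemes of abelian group orbits},
J. Algebraic Geom. \textbf{10} (2001), 757--779.

\bibitem[Nol21]{Nol21}
\'A.~Nolla de Celis,
\emph{On Reid's recipe for non abelian groups},
arXiv:2109.10039.

\bibitem[Rei97]{Rei97}
M.~Reid,
\emph{McKay correspondence},
Proc. of algebraic geometry symposium (Kinosaki, 1996), 14--41;
arXiv:alg-geom/9702016.

\bibitem[Wor20]{Wor20}
B.~Wormleighton,
\emph{Walls for $G$-Hilb via Reid's recipe},
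SIGMA \textbf{16} (2020), Paper No.~106.

\end{thebibliography}

\end{document}
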